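\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{commento}[theorem]{Comment}

\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\Z{{\mathbb Z}}
\def\cc{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Ad{\operatorname{Ad}}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{id}}
\def\spn{\operatorname{span}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{On Asymptotic Freeness and Invariant MASAs for Localized Automorphisms of the Cuntz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 2$, automorphisms $\alpha$ of the Cuntz algebra $\O_n$ associated with unitary matrices are constructed for which the copies of the core UHF-subalgebra at widely separated times are asymptotically free. It is deduced that no non-zero power of $\alpha$ preserves a MASA of $\O_n$, standard or not, or indeed any commutative subalgebra containing a non-scalar element. On the core, $\alpha$ is a deterministic finite-range evolution of a half-infinite quantum spin chain: a Clifford cellular automaton followed by one gate at the boundary. The proof combines an exact description of four-point correlations by a Markov chain with a general criterion which derives freeness from four-point correlations and a symmetry.
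\end{abstract}

\noindent {\bf MSC 2020}: 46L55, 46L54, 46L40, 46L05

\section{Introduction}

The unital endomorphisms of the Cuntz algebra $\O_n$ are parametrized by its unitaries, \cite{Cun2}. Those which come from unitary matrices are called localized. They are specified by finitely many numbers, and they have been studied in connection with index theory, symbolic dynamics and entropy (see \cite{CP} and the surveys \cite{ACR,CHS}). Much of what is known about their dynamics is obtained by restricting them to invariant commutative subalgebras, as in the entropy computations of \cite{SZ}.

The existence of such classical subsystems was investigated by Hong, Skalski and Szyma\'nski in \cite{HSS}. They treated the standard MASAs, that is, the images of the diagonal under Bogolyubov automorphisms, and showed that an endomorphism of $\O_2$ due to Izumi preserves none of them. This does not exclude other MASAs, and the square of that endomorphism preserves the diagonal. Outside the localized setting, Skalski deduced in \cite{Sk} from the properties of generic bitstream shifts (\cite{NST}) that all their classical subsystems have zero entropy. These examples depend on an infinite random sequence.

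In the present paper we show that a localized automorphism, together with all its non-zero powers, may have no classical subsystem at all. The reason is a much stronger property. For every $n\geq2$ we construct a localized automorphism $\alpha$ of $\O_n$ such that
\begin{equation}\label{intro}
\lim_{t\to\infty}\tau\big(\alpha^t(x_1)\,y_1\,\alpha^t(x_2)\,y_2\cdots\alpha^t(x_k)\,y_k\big)=0
\end{equation}
for all $k\geq 1$ and all elements $x_i,y_i$ of trace zero in the core $(\F_n,\tau)$. More generally, any finite number of widely separated time translates of the core are asymptotically free in the sense of Voiculescu (Theorem \ref{main}). Consequently, for any non-scalar $x,y\in\O_n$ the set of times $t$ at which $\alpha^t(x)$ commutes with $y$ has density zero (Theorem \ref{commutator}).

Property \eqref{intro} is also of interest for quantum spin chains, where its left-hand side is called an out-of-time-order correlator. Freeness at late times has been proposed as a signature of quantum chaos; see \cite{BF} for an early discussion. It is derived in \cite{FKP} from the eigenstate thermalization hypothesis. It is proved in \cite{FC} for a system coupled to a Haar-random bath which is resampled at each step and whose dimension tends to infinity, and there are partial results for dual-unitary circuits, \cite{CK}. Without locality, asymptotically free sequences are plentiful by a theorem of Popa, \cite{Po}. We know of no earlier proof of \eqref{intro} for a fixed finite-range evolution of an infinite chain of finite-dimensional spins. Our evolution is translation invariant away from the end of the chain.

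In Section \ref{criterion} we prove a criterion for freeness. Two subalgebras are free if their alternating moments of length four vanish, and if each admits symmetries which fix the other and tend weakly to a scalar strictly between $0$ and $1$. The use of such weak limits to separate tensor powers is borrowed from the theory of $\kappa$-mixing in ergodic theory, \cite{St}.

Section \ref{construction} contains the construction. We start from a Clifford cellular automaton of the kind studied in \cite{GUWZ}, identify it with a shift of Powers' type (\cite{Pow}), and perturb it by one local unitary. The dual action of the shift provides the symmetries.

In Section \ref{markov} we treat the moments of length four. The squared coefficients of $\alpha^t(x)$ in the Weyl basis evolve by a Markov chain. For random circuits such a description holds on average (see \cite{NVH}), while here it is exact. We show that the chain produces randomness at a high rate, and conclude with the bilinear estimate used by Chor and Goldreich for two weak random sources, \cite{CG}. Asymptotic freeness is proved in Section \ref{freeness}, and Section \ref{invariant} is devoted to invariant subalgebras of $\O_n$.

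\section{Notation and preliminaries}

Fix $n\geq2$. The Cuntz algebra $\O_n$ is generated by isometries $S_1,\ldots,S_n$ with $\sum_iS_iS_i^*=1$, \cite{Cun1}. An element is \emph{homogeneous of degree $d$} if each gauge automorphism $S_i\mapsto zS_i$, $|z|=1$, multiplies it by $z^d$. The elements of degree zero form the core $\F_n\cong\bigotimes_{i\geq1}M_n(\cc)$, with unique trace $\tau$. We call the tensor factors \emph{sites}, denote by $\F_n^k$ the algebra of the first $k$ sites, and call the elements of $\bigcup_k\F_n^k$ \emph{local}. The canonical shift is $\varphi(x)=\sum_iS_ixS_i^*$.

Let $\omega$ be the gauge invariant state on $\O_n$ extending $\tau$. It is a faithful KMS state, and
\begin{equation}\label{kms}
\omega(yx)=n^{-d}\omega(xy)\quad\text{if $y$ is homogeneous of degree $d$.}
\end{equation}
We write $\la x,y\ra=\omega(y^*x)$, $\|x\|_2=\la x,x\ra^{1/2}$ and $x^\circ=x-\omega(x)1$, and call $x$ \emph{centred} if $x=x^\circ$. The centred part of an algebra $A$ is denoted $A^\circ$. Weak convergence always refers to the Hilbert space defined by the inner product.

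A unitary $u\in\O_n$ defines an endomorphism by $\lambda_u(S_i)=uS_i$. We have
\[ \lambda_u\lambda_v=\lambda_{\lambda_u(v)u},\qquad \Ad w\circ\lambda_u=\lambda_{wu\varphi(w^*)}, \]
and $\lambda_u$ acts on $\F_n^k$ as $\Ad\big(u\varphi(u)\cdots\varphi^{k-1}(u)\big)$. If $u$ is local then $\lambda_u$ is called \emph{localized}. In that case it commutes with the gauge action and preserves $\omega$.

\begin{definition}
An automorphism $\alpha$ of $\F_n$ is \emph{asymptotically free} if the following holds. For every $m$, every sequence $l_1,\ldots,l_p\in\{1,\ldots,m\}$ with consecutive terms distinct, and all $x_1,\ldots,x_p\in\F_n^\circ$,
\[ \tau\big(\alpha^{s_{l_1}}(x_1)\cdots\alpha^{s_{l_p}}(x_p)\big)\longrightarrow0 \]
when all the gaps between the integers $s_1<\cdots<s_m$ tend to infinity.
\end{definition}

Let $\chi(k)=e^{2\pi{\rm i}k/n}$ for $k\in\Z_n$, and define $X,Z\in M_n(\cc)$ by $X|k\ra=|k+1\ra$ and $Z|k\ra=\chi(k)|k\ra$. Let $V$ be the $\Z_n$-module of pairs $v=(q,p)$ of finitely supported sequences $q,p:\{1,2,\ldots\}\to\Z_n$. The \emph{Weyl operators} $W_v=\bigotimes_iX^{q_i}Z^{p_i}$ are orthonormal and span the local elements. The product $W_vW_{v'}$ is a multiple of $W_{v+v'}$, and
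\[ W_vW_{v'}=\chi(\Omega(v,v'))W_{v'}W_v,\qquad \Omega\big((q,p),(q',p')\big)=p\cdot q'-q\cdot p'. \]
We write $v\perp v'$ if $\Omega(v,v')=0$. For a local $x$ put $\nu_x(v)=|\la x,W_v\ra|^2$. This is a measure on $V$ of mass $\|x\|_2^2$, and
\begin{equation}\label{fourier}
\tau(x^*W_cxW_c^*)=\sum_v\nu_x(v)\chi(\Omega(c,v)),\qquad c\in V.
\end{equation}

\section{A criterion for freeness}\label{criterion}

In this section $A$ and $B$ are unital $C^*$-algebras and $\mu$ is a tracial state on their full unital free product $A*B$. Centring, inner products and weak convergence refer to $\mu$. An automorphism preserving $\mu$ is identified with the unitary it induces on $L^2(\mu)$.

\begin{theorem}\label{crit}
Let $0<\rho<1$ and suppose that the following hold.
\begin{description}
\item[{\rm (i)}] $\mu(aba'b')=0$ for all $a,a'\in A^\circ$ and $b,b'\in B^\circ$.
\item[{\rm (ii)}] There are automorphisms $\theta_j$ of $A$ such that each $\theta_j*\id$ preserves $\mu$, and $\theta_j(a)\to\rho a$ weakly for all $a\in A^\circ$.
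\item[{\rm (iii)}] There are automorphisms $\psi_j$ of $B$ such that each $\id*\psi_j$ preserves $\mu$, and $\psi_j(b)\to\rho b$ weakly for all $b\in B^\circ$.
\end{description}
Then $A$ and $B$ are free with respect to $\mu$.
\end{theorem}

\begin{proof}
By a \emph{word} we mean a product of letters taken alternately from $A^\circ$ and $B^\circ$. Its \emph{type} consists of its length and the algebra of its first letter. Put $U_j=\theta_j*\id$. Since $\mu$ is a trace, it suffices to show by induction on $k$ that $\mu$ vanishes on words of length $2k$. For $k=1$ we have $\mu(ab)=\mu(\theta_j(a)b)\to\rho\mu(ab)$, so $\mu(ab)=0$. The case $k=2$ is (i).

Let $k\geq3$ and assume the assertion for all smaller values. Then $\mu$ agrees with the free product of its restrictions on all products $a_1b_1\cdots a_lb_l$ with $l<k$, whether or not the factors are centred. For $l=k$ the two traces differ by $\mu(a_1^\circ b_1^\circ\cdots a_k^\circ b_k^\circ)$. Indeed, if a factor is a scalar then the product can be shortened cyclically. The inner product of two words of the same type and of length $p\geq 2$ is the trace of such a product with $l=p-1$. Hence
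\begin{equation}\label{tensor}
\la c_1\cdots c_p,\,c_1'\cdots c_p'\ra=\prod_i\la c_i,c_i'\ra\qquad(p\leq k),
\end{equation}
so words of a given type and of length at most $k$ may be treated as elementary tensors. For words $cud$ and $c'u'd'$ of the same type and of length $k+1$, with end letters $c,d$ and $c',d'$, we get
\begin{equation}\label{error}
\la cud,c'u'd'\ra=\la c,c'\ra\la u,u'\ra\la d,d'\ra+\mu\big(u'^*(c'^*c)^\circ\,u\,(dd'^*)^\circ\big).
\end{equation}

The closed span of the words of any given type is invariant under $U_j^{\pm1}$. If their length is at most $k$ and they contain $m$ letters from $A$, then $U_j\to\rho^m$ weakly on this span, by \eqref{tensor}. Observe that two closed subspaces invariant under all $U_j^{\pm1}$, on which $U_j$ tends weakly to two different scalars, are orthogonal. Indeed, for $\zeta$ in one and $\eta$ in the other, $\la U_j\zeta,\eta\ra$ tends to $\la\zeta,\eta\ra$ times either scalar.

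If $k=2m+1$, then the trace of a word of length $2k$ has the form $\la\zeta,\eta\ra$, where $\zeta$ and $\eta$ are words of length $k$ with $m+1$ and $m$ letters from $A$, respectively. It vanishes by the observation.

From now on let $k=2m$. The trace of a word of length $2k$ has the form $\la\zeta,\eta\ra$, where $\zeta$ has length $k+1$ and begins and ends in $A$, while $\eta$ has length $k-1$ and contains $m-1$ letters from $A$. Thus it suffices to show that $U_j\to\rho^{m+1}$ weakly on the closed span of the words of the first type. We need the following fact.

\smallskip\noindent
\emph{Claim. Let $u,\tilde u$ be words of length $k-1$ beginning and ending in $B$. Let $(z_j)$ and $(z_j')$ be norm bounded sequences in $A^\circ$, with $z_j\to0$ weakly. Then $\mu(u\,z_j\,U_j(\tilde u)\,z_j')\to0$.}

\smallskip
Write $u=b_1v$ and $\tilde u=b_2\tilde v$ with $b_1,b_2\in B^\circ$. The quantity in question is $\la\zeta_j,\eta_j\ra$, where
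\[ \zeta_j=b_1\,vz_j\,b_2,\qquad\eta_j=\big(U_j(\tilde v)z_j'\big)^* \]
are words of lengths $k+1$ and $k-1$. They contain $m+1$ and $m-1$ letters from $B$, respectively, and these letters do not depend on $j$. Let $\mathbf b$ and $\mathbf b'$ be the tensor products of these letters. Let $N_j$ and $N_j'$ be the products of the $2$-norms of the remaining letters, which are bounded in $j$.

The group $\Gamma$ generated by the automorphisms $\id*\psi_i$ acts diagonally on the Hilbert space tensor powers of $B^\circ$. For $g\in\Gamma$, formulas \eqref{tensor} and \eqref{error} give
\[ \la g\eta_j,\eta_j\ra=N_j'^2\la g\mathbf b',\mathbf b'\ra,\qquad
\la g\zeta_j,\zeta_j\ra=N_j^2\la g\mathbf b,\mathbf b\ra+\mu(y\,z_jez_j^*), \]
where $y=v^*(b_1^*g(b_1))^\circ g(v)$ and $e=(g(b_2)b_2^*)^\circ$ do not depend on $j$. The words $z_jez_j^*$ have length $3\leq k$, so they tend weakly to zero by \eqref{tensor}. Hence $\mu(yz_jez_j^*)\to0$ for each fixed $g$.

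On the $p$-th tensor power both $\psi_i$ and its adjoint tend weakly to $\rho^p$. Given $\varepsilon>0$, Mazur's lemma therefore provides a finite convex combination $S$ of the operators $\id*\psi_i$ with
\[ \|(S-\rho^{m+1})\mathbf b\|<\varepsilon,\qquad\|(S^*-\rho^{m-1})\mathbf b'\|<\varepsilon. \]
Expanding the squares of the norms and using the preceding paragraph, we get
\[ \|(S-\rho^{m+1})\zeta_j\|_2\leq N_j\varepsilon+o(1),\qquad\|(S^*-\rho^{m-1})\eta_j\|_2\leq N_j'\varepsilon. \]
Since $\varepsilon$ is arbitrary, the Claim follows from the identity
\[ (\rho^{m-1}-\rho^{m+1})\la\zeta_j,\eta_j\ra=\la(S-\rho^{m+1})\zeta_j,\eta_j\ra-\la\zeta_j,(S^*-\rho^{m-1})\eta_j\ra. \]

Now let $cud$ and $c'u'd'$ be words of length $k+1$ with $c,d,c',d'\in A^\circ$. By \eqref{error},
\[ \la U_j(cud),c'u'd'\ra=\la\theta_j(c),c'\ra\la U_ju,u'\ra\la\theta_j(d),d'\ra+\mu\big(u'^*\,y_j\,U_j(u)\,z_j'\big), \]
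where $y_j=(c'^*\theta_j(c))^\circ$ and $z_j'=(\theta_j(d)d'^*)^\circ$. The first summand tends to $\rho^{m+1}\la c,c'\ra\la u,u'\ra\la d,d'\ra$. In the second, the Claim allows us to replace $y_j$ by its weak limit $\rho(c'^*c)^\circ$. The words $U_j(u)z_j'$ have length $k$, so they tend weakly to $\rho^mu(dd'^*)^\circ$. Applying \eqref{error} once more, we see that the whole expression tends to $\rho^{m+1}\la cud,c'u'd'\ra$, as required.
\end{proof}

\section{A family of localized automorphisms}\label{construction}

Define unitaries $F,\Delta\in\F_n^1$ and $C\in\F_n^2$ by
\[ F|k\ra=n^{-1/2}\sum_l\chi(kl)|l\ra,\quad\Delta|k\ra=e^{\pi{\rm i}k(k+n)/n}|k\ra,\quad C|k,l\ra=\chi(kl)|k,l\ra. \]
Then $\beta_0=\lambda_C\lambda_{\Delta F^*}=\lambda_{C\Delta F^*}$ is an automorphism of $\O_n$, with inverse $\lambda_{F\Delta^*}\lambda_{C^*}$. We have $F^*XF=Z^{-1}$ and $F^*ZF=X$, while $\Delta X\Delta^*$ is a multiple of $XZ$. The map $\lambda_C$ fixes diagonal matrices and multiplies $X$ at a site by $Z$ at the neighbouring sites. Hence $\beta_0(W_v)$ is a multiple of $W_{T_0v}$, where
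\[ T_0(q,p)=(p,Jp-q),\qquad(Jp)_i=p_{i-1}+p_i+p_{i+1},\quad p_0=0. \]
The map $T_0$ is invertible and preserves $\Omega$. Let $\delta_1=(1,0,0,\ldots)$, and put $e_j=T_0^j(-\delta_1,0)$ for $j\in\Z$.

\begin{lemma}\label{basis}
The following hold.
\begin{description}
\item[{\rm (i)}] For each $r\geq1$, the vectors $e_{1-r},\ldots,e_r$ form a basis of the module of vectors supported on the first $r$ sites. Thus $(e_j)_{j\in\Z}$ is a basis of $V$.
\item[{\rm (ii)}] If $v\in\spn\{e_{i+1},\ldots,e_{i+L}\}$ is orthogonal to $e_{i-L},\ldots,e_i$, then $v=0$. The same is true with each $e_j$ replaced by $e_{-j}$.
\end{description}
\end{lemma}

\begin{proof}
(i) We have $e_j=(d_{j-1},d_j)$, where $d_0=0$, $d_1=\delta_1$ and $d_{j+1}+d_{j-1}=Jd_j$. Thus $d_{-j}=-d_j$, and for $j\geq1$ the sequence $d_j$ is supported on the first $j$ sites and has $j$-th entry $1$. The assertion follows by induction on $r$.

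(ii) We have $\Omega(e_i,e_j)=f_{j-i}$, where $f_j$ is the first entry of $d_j$. As $f_{-j}=-f_j$, it suffices to prove the first statement, and we may take $i=0$. Let $f\in z\Z[[z]]$ be the solution of $f=z(1+f+f^2)-z^2f$. Equivalently,
\begin{equation}\label{quadratic}
f+f^{-1}=z+z^{-1}-1.
\end{equation}
The sequence $\mathbf f=(f^i)_{i\geq1}$ satisfies $(z+z^{-1})\mathbf f=J\mathbf f+\delta_1$. Comparing coefficients gives $\mathbf f=\sum_{j\geq1}d_jz^j$, and so $f=\sum_{j\geq1}f_jz^j$, modulo $n$.

Let $v=\sum_{l=0}^{L-1}c_le_{L-l}$. For $k\geq L$, the number $\Omega(e_{L-k},v)$ is the coefficient of $z^k$ in $f\sum_lc_lz^l$. Suppose that $v\neq0$ and that these numbers vanish for $L\leq k\leq2L$. Passing to a multiple, we may assume that $v$ has prime order $\ell$. Dividing the $c_l$ by $n/\ell$, we obtain polynomials $P\neq0$ and $R$ over the field $\Z_\ell$, of degree less than $L$, with $Pf\equiv R$ modulo $z^{2L+1}$. By \eqref{quadratic}, the polynomial
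\[ zR^2-(1-z+z^2)PR+zP^2 \]
is divisible by $z^{2L+1}$. Its degree is at most $2L$, so it is zero. Thus $zY^2-(1-z+z^2)Y+z$ has a root $Y$ in $\Z_\ell(z)$. By the rational root test, $Y=cz^k$ with $c\neq 0$ and $k\in\{0,\pm1\}$. No such $Y$ satisfies $Y+Y^{-1}=z+z^{-1}-1$, a contradiction.
\end{proof}

Fix $r\geq5$ and put
\[ \beta=\beta_0^{2r},\qquad T=T_0^{2r},\qquad Q=n^{2r},\qquad\kappa=Q^{-3/4}. \]
Let $G_0$ be the module of vectors supported on the first $r$ sites, and let $G_j=T^jG_0$. Then $|G_j|=Q$, and $V=\bigoplus_{j\in\Z}G_j$ by Lemma \ref{basis}. For an interval $I\subseteq\Z$ put
\[ V_I=\bigoplus_{j\in I}G_j,\qquad\A_I=\spn\{W_v:v\in V_I\}. \]
Each $\A_I$ is a $*$-algebra of local elements, $\A_{\{0\}}=\F_n^r$, and $\beta(\A_I)=\A_{I+1}$. We write $\A_+=\A_{[0,\infty)}$ and $\A_-=\A_{(-\infty,-1]}$.

Let $\pi:V\to G_0$ be the restriction to the first $r$ sites. Note that it is not the projection along the other summands $G_j$. We have $\pi(T^tv)=0$ if and only if $v\perp G_{-t}$.

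\begin{corollary}\label{hankel}
For each $\ell\geq1$, at most $n$ elements of $V_{[0,\ell-1]}$ are orthogonal to $V_{[-\ell,-1]}$. For each $v\neq0$ we have $\pi(T^tv)\neq0$ for infinitely many $t>0$. Both statements remain true with $T^{-1}$ and $G_{-j}$ in place of $T$ and $G_j$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{basis}(ii) with $i=-r$ and $L=2r\ell$. On the subgroup in question, the map $\Omega(e_{i-L},\cdot)$ into $\Z_n$ is injective. If $\pi(T^tv)=0$ for all large $t$, then $v\perp e_j$ for all sufficiently negative $j$, and the same lemma gives $v=0$. The last assertion follows from the mirrored form of the lemma.
\end{proof}

\begin{definition}
For $w\in\U(\F_n^r)$ and $a,b\in G_0$ put $M(a,b)=\tau(W_b^*wW_aw^*)$. We call $w$ \emph{admissible} if $|M(a,b)|^2<\kappa$ for all $a,b\neq0$, and $|\Tr w|\neq1$, where $\Tr$ is the usual trace of $M_{n^r}(\cc)$.
\end{definition}

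These are finitely many open conditions, and they hold for $w^*$ whenever they hold for $w$.

\begin{lemma}\label{exist}
Let $D=n^r$. The non-admissible unitaries have Haar measure at most $4D^4\exp(-\sqrt D/96)$. In particular, admissible unitaries exist for all $n\geq2$ and $r\geq26$.
\end{lemma}

\begin{proof}
By \cite[Corollary 17]{MM}, a real function on $U(D)$ which is $L$-Lipschitz for the Hilbert--Schmidt metric exceeds its mean by $s>0$ or more with probability at most $\exp(-Ds^2/12L^2)$. For $a,b\neq0$, the function $w\mapsto M(a,b)$ has mean zero and is $2D^{-1/2}$-Lipschitz. Apply the inequality to its real and imaginary parts and their negatives, with $s^2=\kappa/2=D^{-3/2}/2$, and sum over $a$ and $b$. The set where $|\Tr w|=1$ is null. The resulting bound is less than $1$ for $D\geq2^{26}$.
\end{proof}

For the rest of the paper $w$ is admissible and
\begin{equation}\label{alpha}
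\alpha=\Ad w\circ\beta.
\end{equation}
Thus $\alpha=\lambda_u$ with $u\in\U(\F_n^{2r+1})$, and $\alpha^{-1}$ is localized as well. The last part of the next lemma gives an automorphism which is trivial on the distant past and inner on the distant future.

\begin{lemma}\label{bend}
The following hold.
\begin{description}
\item[{\rm (i)}] $\alpha(\A_+)\subseteq\A_+$ and $\alpha^{-1}(\A_-)\subseteq\A_-$. If $x$ is local, then $\alpha^t(x)\in\A_+$ and $\alpha^{-t}(x)\in\A_-$ for all large $t$.
\item[{\rm (ii)}] For $x\in\F_n$ we have $\alpha^t(x)\to\tau(x)1$ weakly as $|t|\to\infty$.
\item[{\rm (iii)}] There are an automorphism $\sigma$ of $\F_n$ and a unitary $h\in\F_n^r$ with $0<|\tau(h)|<1$ such that for all $x\in\F_n$, as $t\to+\infty$,
\[ \|\sigma(\alpha^{-t}(x))-\alpha^{-t}(x)\|\to0,\qquad\|\sigma(\alpha^t(x))-h\alpha^t(x)h^*\|\to0. \]
\end{description}
\end{lemma}

\begin{proof}
(i) Since $w\in\A_{\{0\}}$, we have $\alpha(\A_{[i,\infty)})\subseteq\A_{[i+1,\infty)}$ for $i\leq-1$, and $\alpha^{-1}(\A_{(-\infty,i]})\subseteq\A_{(-\infty,i-1]}$ for $i\geq0$.

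(ii) This follows from (i), because $\A_+^\circ$ and $\A_-$ are orthogonal in $L^2(\tau)$.

(iii) The trace of the linear map $\Ad w$ on $\F_n^r$ is $\sum_cM(c,c)=|\Tr w|^2\neq1$, and $M(0,0)=1$. So $M(c,c)\neq0$ for some $c\neq0$. Let $\gamma$ be the character of $V$ which equals $\chi(\Omega(c,\cdot))$ on $G_0$ and is trivial on $G_j$ for $j\neq0$. Then $\sigma(W_v)=\gamma(v)W_v$ defines an automorphism of $\F_n$, which acts on each site as conjugation by a Weyl operator. Put $h=\sigma(w)w^*=W_cwW_c^*w^*$, so that $|\tau(h)|=|M(c,c)|\in(0,1)$. The automorphism $\sigma$ is the identity on $\A_-$ and on $\A_{[1,\infty)}$. Hence it equals $\Ad h$ on $\alpha(\A_+)=w\A_{[1,\infty)}w^*$. Now use (i) and the density of local elements.
\end{proof}

\section{Four-point correlations}\label{markov}

Consider the following Markov chain $v_0,v_1,\ldots$ on $V\setminus\{0\}$. Given $v_{t-1}$, let $a=\pi(Tv_{t-1})$, draw $b\in G_0$ with probability $|M(a,b)|^2$, and put
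\[ v_t=Tv_{t-1}+\xi_t,\qquad\xi_t=b-a. \]
Call the time $t$ \emph{active} if $a\neq0$. At an inactive time $\xi_t=0$. At an active time $b\neq0$, and each outcome has probability less than $\kappa$. By Corollary \ref{hankel}, every path has infinitely many active times $t_1<t_2<\cdots$. We have
\begin{equation}\label{record}
v_t=T^tv_0+\Xi_t,\qquad\Xi_t=\sum_{j=1}^tT^{t-j}\xi_j\in V_{[0,t-1]}.
\end{equation}
Since the sum of the $G_j$ is direct, $v_0$ and $\Xi_t$ determine the whole path up to time $t$.

For $x\in\A_+^\circ$, let $\PP_x$ be the measure on paths with initial distribution $\nu_x$. Its total mass is $\|x\|_2^2$.

\begin{lemma}\label{law}
If $x\in\A_+^\circ$, then $\nu_{\alpha^t(x)}$ is the distribution of $v_t$ under $\PP_x$.
\end{lemma}

\begin{proof}
With $a=\pi(Tv)$, the element $\alpha(W_v)$ equals $\sum_bM(a,b)W_{Tv+b-a}$, up to a phase. The map $(v,\xi)\mapsto Tv+\xi$ is injective on $V_{[0,\infty)}\times G_0$. So no Weyl operator occurs twice when this formula is applied to the expansion of $x$. This proves the case $t=1$, and the general case follows since $\alpha(\A_+)\subseteq\A_+$.
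\end{proof}

The next lemma shows that after an initial delay most times are active.

\begin{lemma}\label{busy}
For every $\varepsilon>0$ there are $j$ and $t(\varepsilon)$ such that, for every starting point $v_0\neq0$ and all $t\geq t(\varepsilon)$,
\[ \PP\big(\text{fewer than $3t/4$ of the times $1,\ldots,t$ are active}\big)\leq\varepsilon+\PP(t_j>t/20). \]
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the $\sigma$-field generated by the draws at the first $i-1$ active times. It determines $t_i$ and $v_{t_i-1}$. Put
\[ R_i=\min\{a\geq1:t_{i+a}-t_i\geq2^a\}, \]
with $R_i=\infty$ if there is no such $a$. The event $\{R_i=a\}$ belongs to $\Sigma_{i+a}$, and we claim that
\begin{equation}\label{jump}
\PP(R_i=a\mid\Sigma_i)\leq n\kappa^a.
\end{equation}
Let $\ell=2^{a-1}$ and $s=t_i+\ell-1$. If $R_i=a$, then exactly $a$ of the times $t_i,\ldots,s$ are active, and none of $s+1,\ldots,s+\ell$ is. Thus $v_s\perp V_{[-\ell,-1]}$, while $v_s\in T^\ell v_{t_i-1}+V_{[0,\ell-1]}$. By Corollary \ref{hankel} there are at most $n$ possibilities for $v_s$. Each of them determines the path up to time $s$, whose conditional probability is at most $\kappa^a$. This proves \eqref{jump}.

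For $b\geq1$, let $E(i,b)$ be the event that the orbit of $i$ under the map $l\mapsto l+R_l$ visits $i+b$. It belongs to $\Sigma_{i+b}$. Summing products of the bounds \eqref{jump} over all compositions of $b$, we get
\[ \PP(E(i,b)\mid\Sigma_i)\leq\eta^b,\qquad\eta=(n+1)\kappa\leq1/22, \]
where the last inequality holds because $r\geq5$. So almost surely every orbit terminates at an index $l$ with $R_l=\infty$. Let $i_0$ be the terminal index of the orbit of $1$, and inductively let $i_{l+1}$ be the terminal index of the orbit of $i_l+1$. Choose $j$ with $\sum_{b\geq j}\eta^b<\varepsilon/2$. Then $\PP(i_0>j)<\varepsilon/2$.

Put $b=i_{l+1}-i_l-1$. Since $R_{i_l}=\infty$, we have $t_{i_{l+1}}-t_{i_l}<2^{b+1}$. This difference is $1$ if $b=0$, and otherwise $E(i_l+1,b)$ occurs. Summing over those $l$ for which $i_l<N$, we obtain
\[ t_N\leq t_{i_0}+N+Y_N,\qquad Y_N=\sum_{b\geq1}2^{b+1}\sum_{i=1}^N1_{E(i,b)}. \]
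For fixed $b$, the variables $1_{E(i,b)}-\PP(E(i,b)\mid\Sigma_i)$ have second moment at most $\eta^b$, and two of them are orthogonal if their indices differ by at least $b$. Their sum over $i\leq N$ therefore has $L^2$-norm at most $(2bN\eta^b)^{1/2}$. We have $\sum_b2^{b+1}\eta^b\leq1/5$ and $\sum_b2^{b+1}(2b\eta^b)^{1/2}<\infty$. So Chebyshev's inequality gives $\PP(Y_N>N/4)\leq c/N$ with an absolute constant $c$.

Take $N=\lceil3t/4\rceil$ with $t\geq100$. If $i_0\leq j$, $t_j\leq t/20$ and $Y_N\leq N/4$, then $t_N\leq t/20+5N/4\leq t$. The lemma follows.
\end{proof}

To handle more than two times we must allow the initial distribution to vary. Call a norm bounded sequence $(x_k)$ in $\A_+^\circ$ \emph{tight} if
\[ \lim_{L\to\infty}\limsup_{k\to\infty}\PP_{x_k}(t_j>L)=0\quad\text{for every }j. \]

\begin{lemma}\label{tight}
Tight sequences form a vector space. It contains the constant sequences, and every norm bounded sequence $(x_k)$ in $\A_+^\circ$ such that $\tau(x_k^*W_cx_kW_c^*)\to0$ for all $c\neq0$.
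\end{lemma}

\begin{proof}
The first two assertions hold because $\nu_{x+x'}\leq2\nu_x+2\nu_{x'}$ and each $t_j$ is finite. For the third we may assume that $\|x_k\|\leq1$. If no time in $(L,3L]$ is active, then $T^Lv_0+\Xi_L\perp V_{[-2L,-1]}$. There are at most $Q^L$ values of $\Xi_L$. So the restriction of $\chi(\Omega(\cdot,v_0))$ to the group $K=V_{[-3L,-L-1]}$ lies in a fixed set of at most $Q^L$ characters. By \eqref{fourier} and Fourier inversion on $K$, the set of $v_0$ giving any one character has $\nu_{x_k}$-measure at most $Q^{-2L}+o(1)$. Hence
\[ \limsup_k\PP_{x_k}\big(\text{no time in $(L,3L]$ is active}\big)\leq Q^{-L}. \]
If $t_j>3^jL$, then one of the intervals $(3^lL,3^{l+1}L]$, $0\leq l<j$, contains no active time. Thus $\limsup_k\PP_{x_k}(t_j>3^jL)\leq jQ^{-L}$.
\end{proof}

\begin{proposition}\label{fourpoint}
Let $(x_k)$ and $(x_k')$ be tight, let $y,y'\in\A_-^\circ$, and let $s_k\to\infty$. Then
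\[ \tau\big(\alpha^{s_k}(x_k)^*\,y\,\alpha^{s_k}(x_k')\,y'^*\big)\longrightarrow0. \]
\end{proposition}

\begin{proof}
By polarization we may assume that $x_k'=x_k$ and $y'=y$. Treating odd $s_k$ separately, with $\alpha^{-1}(y)$ in place of $y$, we may also assume that $s_k=2t$ is even. The expression then equals $\tau(\tilde x^*\tilde y\tilde x\tilde y^*)$, where $\tilde x=\alpha^t(x_k)\in\A_+$ and $\tilde y=\alpha^{-t}(y)\in\A_-$. Since $V_{[0,\infty)}\cap V_{(-\infty,-1]}=\{0\}$, expansion in Weyl operators shows that it is
\begin{equation}\label{bilinear}
\sum_{v,c}\nu_{\tilde x}(v)\,\nu_{\tilde y}(c)\,\chi(\Omega(c,v)).
\end{equation}

By Lemma \ref{law}, $\nu_{\tilde x}$ is the distribution of $T^tv_0+\Xi$, where $\Xi=\Xi_t\in V_{[0,t-1]}$. To describe $\nu_{\tilde y}$, note that $\alpha^{-t}=\beta^{-1}\alpha'^{\,t}\beta$ with $\alpha'=\Ad w^*\circ\beta^{-1}$. By Corollary \ref{hankel}, the preceding lemmas apply to $\alpha'$, with $T^{-1}$ and $G_{-j}$ in place of $T$ and $G_j$. As $\beta(y)\in\A_{(-\infty,0]}$, the measure $\nu_{\tilde y}$ is the distribution of
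\[ T^{-1}v_t'=T^{-t-1}v_0'+\Xi',\qquad\Xi'\in V_{[-t,-1]}, \]
where $(v_t')$ is the chain of $\alpha'$ with initial distribution $\nu_{\beta(y)}$.

Call a path of length $t$ \emph{busy} if it has at least $3t/4$ active times. By Lemma \ref{busy} and tightness, for both chains the paths which are not busy have measure tending to zero as $k\to\infty$. Fix $v_0$ and $v_0'$. Conditionally on them, the pairs of busy paths contribute to \eqref{bilinear} a sum
\[ \sum_{\Xi,\Xi'}g(\Xi)\,g'(\Xi')\,H(\Xi',\Xi),\qquad H(\Xi',\Xi)=\chi(\Omega(\Xi',\Xi)). \]
Here $|g(\Xi)|$ is the probability of the path determined by $\Xi$ if that path is busy, and is zero otherwise, and similarly for $g'$. The phases involving $v_0$ or $v_0'$ have been absorbed into $g$ and $g'$. A busy path has probability at most $\kappa^{3t/4}$, so both $\sum|g|^2$ and $\sum|g'|^2$ are at most $\kappa^{3t/4}$.

The $(\Xi_1,\Xi_2)$ entry of $H^*H$ is $Q^t$ if $\Xi_1-\Xi_2\perp V_{[-t,-1]}$, and is zero otherwise. Hence $\|H\|^2\leq nQ^t$ by Corollary \ref{hankel}. The sum is therefore bounded in modulus by
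\[ (nQ^t)^{1/2}\kappa^{3t/4}=\sqrt n\,Q^{-t/16}, \]
uniformly in $v_0$ and $v_0'$.
\end{proof}

From now on $h$ and $\sigma$ are as in Lemma \ref{bend}, and $\rho=|\tau(h)|^2\in(0,1)$.

\begin{corollary}\label{otoc}
Let $x,x',y,y'\in\F_n^\circ$. As $|t|\to\infty$, we have $\tau(\alpha^t(x)y\alpha^t(x')y')\to0$, and both $\alpha^t(h)y\alpha^t(h^*)$ and $\alpha^t(h^*)y\alpha^t(h)$ tend weakly to $\rho y$.
\end{corollary}

\begin{proof}
For local elements and $t\to+\infty$, the first assertion follows from Lemma \ref{bend}(i) and Proposition \ref{fourpoint} applied to constant sequences. The general case follows by approximation and the trace property. For the second assertion, write $h=\tau(h)1+h^\circ$, and use the first together with Lemma \ref{bend}(ii).
\end{proof}

\section{Asymptotic freeness}\label{freeness}

\begin{theorem}\label{main}
For every $n\geq2$ and every admissible $w$, the localized automorphism $\alpha=\Ad w\circ\beta$ of $\O_n$ is asymptotically free on $\F_n$.
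\end{theorem}

\begin{proof}
We argue by induction on the number $m$ of times, the case $m=1$ being trivial. Let $s_1<\cdots<s_m$ depend on an index $k$, with all gaps tending to infinity as $k\to\infty$. Let $A_1,\ldots,A_m$ be copies of $\F_n$, and put $A=A_1$ and $B=A_2*\cdots*A_m$. Let $\Phi_k:A*B\to\F_n$ be the homomorphism acting as $\alpha^{s_l}$ on $A_l$. Passing to a subsequence, we may assume that $\tau\circ\Phi_k$ converges pointwise to a tracial state $\mu$, and we must show that the $A_l$ are free with respect to $\mu$.

By the inductive hypothesis $A_2,\ldots,A_m$ are free. It thus suffices to verify the three conditions of Theorem \ref{crit}. A norm dense subspace of $B^\circ$ is spanned by elements of the following two kinds:
\begin{description}
\item[{\rm (a)}] centred local elements of $A_2$;
\item[{\rm (b)}] products $WuW'$, where $W,W'$ are Weyl operators in $A_2$, and $u$ is an alternating product of centred local elements of $A_2,\ldots,A_m$ whose first and last factors lie outside $A_2$.
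\end{description}

\emph{Condition} (i). Let $b,b'$ be of these kinds, and let $y,y'\in A^\circ$ be local. Choose $L$ such that $\alpha^L$ maps all factors of $b$ and $b'$ into $\A_+$, and $\alpha^{-L}$ maps $y$ and $y'$ into $\A_-$. Then $x_k=\alpha^{L-s_2}\Phi_k(b)$ belongs to $\A_+$, and $\tau(x_k)\to\mu(b)=0$.

We check that $(x_k^\circ)$ is tight. In case (a) it is constant. In case (b), let $c\neq0$ and regard $z=\alpha^{-L}(W_c)$ as an element of $A_2^\circ$. Then
\[ \tau(x_k^*W_cx_kW_c^*)\longrightarrow\mu(b^*zbz^*)=\mu\big(u^*\,(W^*zW)\,u\,(W'z^*W'^*)\big)=0 \]
by the freeness of $A_2,\ldots,A_m$, and Lemma \ref{tight} applies. Define $x_k'$ from $b'$ in the same way. With $s=s_2-s_1-2L$, we have
\[ \tau\big(\Phi_k(b^*yb'y'^*)\big)=\tau\big(\alpha^s(x_k)^*\,\alpha^{-L}(y)\,\alpha^s(x_k')\,\alpha^{-L}(y')^*\big), \]
which tends to zero by Proposition \ref{fourpoint}.

\emph{Condition} (ii). Put $\tilde\sigma=\Ad h^*\circ\sigma$. By Lemma \ref{bend}(iii), as $t\to+\infty$ this automorphism asymptotically fixes $\alpha^t(x)$, and asymptotically acts on $\alpha^{-t}(x)$ as $\Ad h^*$, both in norm. Let $\theta_j=\alpha^j\tilde\sigma\alpha^{-j}$.

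For fixed $j$, the $\tau$-preserving automorphism $\alpha^{s_1+j}\tilde\sigma\alpha^{-s_1-j}$ maps $\alpha^{s_1}(x)$ to $\alpha^{s_1}(\theta_j(x))$. As $k\to\infty$, it asymptotically fixes $\alpha^{s_l}(x)$ for $l\geq2$. Hence $\theta_j*\id$ preserves $\mu$. As $j\to\infty$, we have $\|\theta_j(y)-\alpha^j(h^*)y\alpha^j(h)\|\to0$. So $\theta_j(y)\to\rho y$ weakly for $y\in A^\circ$, by Corollary \ref{otoc}.

\emph{Condition} (iii). Regard $h_j=\alpha^{-j}(h)$ as an element of $A_2$, and define an automorphism of $B$ by
\[ \psi_j=\Ad h_j\circ\big((\alpha^{-j}\tilde\sigma\alpha^j)*\id*\cdots*\id\big). \]
It acts as $\alpha^{-j}\sigma\alpha^j$ on $A_2$, and as $\Ad h_j$ on $A_3,\ldots,A_m$.

For fixed $j$, the automorphism $\alpha^{s_2-j}\sigma\alpha^{j-s_2}$ maps $\Phi_k(x)$ to $\Phi_k(\psi_j(x))$ when $x\in A_2$. As $k\to\infty$, it asymptotically fixes $\alpha^{s_1}(x)$, and asymptotically acts on $\alpha^{s_l}(x)$, $l\geq3$, as $\Ad\Phi_k(h_j)$. Hence $\id*\psi_j$ preserves $\mu$.

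As $j\to\infty$, we have $\|\psi_j(b)-h_jbh_j^*\|\to0$ for $b$ in each of $A_2,\ldots,A_m$, and hence for all $b\in B$. It remains to show that $h_jbh_j^*\to\rho b$ weakly for $b$ of the two kinds. In case (a) this is Corollary \ref{otoc}. In case (b), freeness gives
\[ \la xux',yuy'\ra=\|u\|_2^2\,\la x,y\ra\la x',y'\ra,\qquad x,x',y,y'\in A_2. \]
The assertion follows, since $h_jW\to\tau(h)W$ and $W'h_j^*\to\overline{\tau(h)}\,W'$ weakly by Lemma \ref{bend}(ii).
\end{proof}

\begin{remark}
The perturbation by $w$ is essential. The automorphism $\beta$ maps Weyl operators to multiples of Weyl operators, so $|\tau(\beta^t(W_v)W_c\,\beta^t(W_v)^*W_c^*)|=1$ for all $t$.
\end{remark}

\section{Invariant subalgebras}\label{invariant}

An invariant subalgebra of $\O_n$ need not be contained in the core, nor be gauge invariant. We therefore extend Corollary \ref{otoc} to elements of arbitrary degree.

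A bounded sequence $(a_t)_{t\in\Z}$ tends to $a$ \emph{in density} if $N^{-1}\sum_{|t|\leq N}|a_t-a|\to0$. We use van der Corput's lemma in the following form, obtained by applying the usual one to $\zeta_t\otimes\overline{\zeta_t}$. Let $(\zeta_t)$ be a bounded sequence in a Hilbert space. Suppose that for each $s$ the sequence $\la\zeta_{t+s},\zeta_t\ra$ tends in density to some $c_s$, and that $c_s\to0$ in density. Then $\la\zeta_t,\eta\ra\to0$ in density for every vector $\eta$.

\begin{lemma}\label{weakmix}
For all $x,y,y'\in\O_n$ we have $\omega(y\alpha^t(x)y')\to\omega(x)\omega(yy')$ in density.
\end{lemma}

\begin{proof}
We may assume that all three elements are homogeneous, and then by \eqref{kms} that $y'=1$. If $x$ has degree zero, we use Lemma \ref{bend}(ii). Let $x$ have degree $d\neq0$. By Wiener's lemma it suffices to show that the spectral measure of $x$, for the unitary induced by $\alpha$, has no atoms.

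Let $|c|=1$. The averages $N^{-1}\sum_{t=1}^Nc^{-t}\alpha^t(x)$ are norm bounded and converge in $\|\cdot\|_2$. Their limit is an element $z$ of degree $d$ in the von Neumann algebra generated by $\O_n$ in the GNS representation of $\omega$, and $\alpha(z)=cz$. The elements $z^*z$ and $zz^*$ have degree zero and are fixed by $\alpha$. By Lemma \ref{bend}(ii) they are scalars, so both equal $\|z\|^2 1$. But $\omega(zz^*)=n^{-d}\omega(z^*z)$ by \eqref{kms}. Hence $z=0$.
\end{proof}

\begin{theorem}\label{commutator}
For all $x,y\in\O_n$,
\[ \big\|\alpha^t(x)y-y\alpha^t(x)\big\|_2^2\longrightarrow2\,\|x^\circ\|_2^2\,\|y^\circ\|_2^2\quad\text{in density.} \]
\end{theorem}

\begin{proof}
For $\mathcal X,\mathcal Y\in\{\F_n,\O_n\}$, let $\mathrm P(\mathcal X,\mathcal Y)$ be the statement that
\[ \omega\big(x\,\alpha^t(y)\,x'\,\alpha^t(y')\big)\to0\ \text{ in density, for all }x,x'\in\mathcal X^\circ,\ y,y'\in\mathcal Y^\circ. \]
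It suffices to check it for homogeneous elements. By \eqref{kms} and the invariance of $\omega$, it is equivalent to $\mathrm P(\mathcal Y,\mathcal X)$. Corollary \ref{otoc} gives $\mathrm P(\F_n,\F_n)$.

We show that $\mathrm P(\mathcal X,\F_n)$ implies $\mathrm P(\mathcal X,\O_n)$. Let $x'\in\mathcal X^\circ$, let $y,y'\in\O_n^\circ$ be homogeneous, and let $d$ be the degree of $y'$. Put $\zeta_t=\alpha^t(y)x'\alpha^t(y')$. By \eqref{kms},
\[ \la\zeta_{t+s},\zeta_t\ra=n^d\,\omega\big(x'^*\alpha^t(a_s)\,x'\,\alpha^t(a_s')\big), \]
where $a_s=y^*\alpha^s(y)$ and $a_s'=\alpha^s(y')y'^*$ belong to $\F_n$. Split these two elements into their scalar and centred parts. By $\mathrm P(\mathcal X,\F_n)$ and Lemma \ref{weakmix}, the right-hand side tends in density to
\[ c_s=n^d\,\omega(a_s)\,\omega(a_s')\,\|x'\|_2^2. \]
By Lemma \ref{weakmix} again, $c_s\to0$ in density, and van der Corput's lemma gives $\mathrm P(\mathcal X,\O_n)$. Using this implication twice, with the symmetry in between, we obtain $\mathrm P(\O_n,\O_n)$.

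In the statement of the theorem we may assume that $x$ and $y$ are centred. The squared norm of the commutator equals
\[ \omega\big(y^*\alpha^t(x^*x)y\big)+\omega\big(x^*\alpha^{-t}(y^*y)x\big)-2\operatorname{Re}\omega\big(y^*\alpha^t(x^*)\,y\,\alpha^t(x)\big). \]
In density, each of the first two terms tends to $\|x\|_2^2\|y\|_2^2$ by Lemma \ref{weakmix}, and the last tends to zero.
\end{proof}

\begin{corollary}\label{nomasa}
Let $m\neq0$, and let $A$ be a subalgebra of $\O_n$ which contains a non-scalar element and satisfies $\alpha^m(A)\subseteq A$. Then $A'\cap\O_n=\cc1$, and so $A$ is not commutative. In particular, for every $n\geq2$ there is a unitary $u\in\F_n^{53}$ such that $\lambda_u$ is an automorphism of $\O_n$ and no non-zero power of $\lambda_u$ leaves a MASA invariant.
\end{corollary}

\begin{proof}
Let $x\in A$ be non-scalar and let $y\in A'\cap\O_n$. Then $y$ commutes with $\alpha^t(x)$ for all $t\in\{0,m,2m,\ldots\}$, a set of positive density. By Theorem \ref{commutator} and the faithfulness of $\omega$, we have $y^\circ=0$. For the last assertion take $r=26$ in Lemma \ref{exist}.
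\end{proof}

\begin{commento}
We have not tried to minimize the size of the matrix $u$. It cannot belong to $\F_n^1$, since diagonalizing such a matrix produces an invariant standard MASA. Theorem \ref{main} concerns the core, and we do not know whether $\alpha$ is asymptotically free on all of $(\O_n,\omega)$. We also do not know the Voiculescu entropy of $\alpha$. By Corollary \ref{nomasa}, no positive lower bound for it can come from a commutative subsystem of any power.
\end{commento}

\end{document}
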